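\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Nf}{N_{\text{f}}}
\newcommand{\Nc}{N_{\text{c}}}
\newcommand{\Ncr}{N_{\text{f}}^{\text{cr}}}
\newcommand{\Tc}{T_{\text{cr}}}
\newcommand{\kSB}{k_{\text{SB}}}
\newcommand{\acr}{a_{\text{cr}}}

\begin{document}

\title{All-Orders Shape of the Chiral Phase Boundary of Many-Flavor QCD from the Functional Renormalization Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The chiral transition temperature $\Tc$ of massless QCD decreases with the number of flavors and is expected to vanish at the lower end $\Ncr$ of the conformal window. How it vanishes with $\delta=\Ncr-\Nf$ matters for any attempt to locate the window by thermal lattice simulations \cite{Kotov}. The existing predictions do not agree.

Using the functional renormalization group (RG), Braun and Gies obtained \cite{Braun,BG}
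\begin{equation}
\Tc\sim k_0\,\delta^{-1/\Theta},
\label{power}
\end{equation}
where $\Theta<0$ is the exponent of the gauge coupling at its infrared (IR) fixed point $g_*^2$. They required the coupling to exceed a critical value $g_{\text{cr}}^2$ at some scale $k_{\text{cr}}$. This condition is only necessary, so Eq.~\eqref{power} is an upper bound. A power law of this type has recently been used for the breaking scale itself \cite{GS}. For a constant coupling one finds instead exponential (Miransky) scaling \cite{MY}, which reflects the annihilation of two fixed points \cite{Kaplan}. It also appears in holographic models, at zero and finite temperature \cite{VQCD}. For a running coupling, Ref.~\cite{ARTW} concluded that the coefficient in the exponent depends on ultraviolet (UV) details. The most refined functional RG prediction is that of Braun, Fischer and Gies \cite{BFG}, see also \cite{JS}, for the breaking scale at $T=0$:
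\begin{equation}
\kSB\propto k_0\,\delta^{-1/\Theta}
\exp\Big(-\frac{\pi}{2\epsilon\sqrt{g_*^2-g_{\text{cr}}^2}}\Big),
\label{bfg}
\end{equation}
with a constant $\epsilon$ specified below.

In this paper we determine the phase boundary itself, to all orders in $\delta$:
\begin{equation}
\ln\frac{\Lambda}{\Tc}\simeq 2\pi\Big|\,\text{Im}\,\frac{1}{\vartheta(\Nf)}\Big|
+d_0+d_1\delta+d_2\delta^2+\dots
\label{main}
\end{equation}
Here $\vartheta$ is the critical exponent that vanishes at the edge of the conformal window, continued to $\Nf<\Ncr$. The complete singular part of the expansion is thus fixed by one universal zero-temperature exponent, and this exponent is not $\Theta$. The derivation also corrects Eq.~\eqref{bfg}: the power-law prefactor is absent and the exponent is twice as large.

The idea that complex fixed points control walking is due to Gorbenko, Rychkov and Zan \cite{GRZ}. They related the leading term to a complex scaling dimension and noticed that, for the Potts model, this term is exact to all orders in a suitable parameter. Passage times in one-dimensional flows have been evaluated by residues and normal forms in \cite{FS}, and bifurcation theory has been applied to QCD flows in \cite{Gukov}. We build on these ideas. To our knowledge, the all-orders law for many running couplings, its validity for the thermal phase boundary, and the analytic control of the quark flow given below are new.

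We first study the running of the couplings for small $\delta$. We then derive Eq.~\eqref{main} from four qualitative properties of the flow. Finally, we prove these properties for the Veneziano limit of the Fierz-complete quark flow used in \cite{Braun,BG} and for the one-channel flow of \cite{BFG}, under stated conditions on the gauge sector and the threshold functions.

All results concern truncations of the flow equation for the effective average action \cite{Wetterich} to finitely many dimensionless couplings $X=(g^2,\lambda_i,\dots)$. The four-fermion couplings $\lambda_i$ may feed back into $g^2$. With a prime for the derivative with respect to $s=\ln(\Lambda/k)$, the flow reads
\begin{equation}
X'=F(X,\tau,\delta),\qquad \tau=T/k,\qquad \tau'=\tau .
\label{flow}
\end{equation}
We treat $\Nf$ as continuous. We take $F$ to be smooth, including at $\tau=0$, and $F(X,0,\delta)$ to be analytic near the fixed point considered below. The initial condition at $k=\Lambda$ is smooth in $\delta$ and independent of $T$, for example $\lambda_i=0$ with a fixed gauge coupling. By $O(\delta^\infty)$ we denote terms that vanish faster than every power of $\delta$.

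\section{Running couplings near the critical flavor number}

In the scenario behind Eq.~\eqref{power}, $g_*^2$ reaches $g_{\text{cr}}^2$ at $\delta=0$. In the space of all couplings, two fixed points then merge. We assume that the merger is generic and attracts the QCD flow.

\begin{itemize}
\item[(H1)] $F(X_*,0,0)=0$. The matrix $\partial_XF$ at this point has a simple eigenvalue zero, with right and left eigenvectors $v$ and $\tilde v$, $\tilde v\cdot v=1$. All other eigenvalues have negative real part. The numbers $p=\tilde v\cdot\partial_\delta F$ and $q=\frac12\tilde v\cdot\partial_X^2F(v,v)$ are positive.
\item[(H2)] For $\delta=T=0$ the flow tends to $X_*$, but not exponentially fast in $s$.
\end{itemize}
The exponent $\Theta$ is one of the negative eigenvalues in (H1).

By the implicit function theorem, the zero-temperature fixed points near $X_*$ form an analytic curve parametrized by $y=\tilde v\cdot(X-X_*)$, on which $\delta=-(q/p)y^2+O(y^3)$. The fixed points and the small eigenvalue $\vartheta$ of $\partial_XF$ are therefore analytic in $\sqrt{-\delta}$. For $\delta>0$ there is a complex conjugate pair, one member of which has
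\begin{equation}
X_+=X_*+i\sqrt{p\delta/q}\;v+O(\delta),\qquad
\vartheta=2i\sqrt{pq\delta}+O(\delta).
\label{complex}
\end{equation}
We define
\begin{equation}
L(\delta)=2\pi\Big|\,\text{Im}\,\frac1\vartheta\Big|
=\frac{\pi}{\sqrt{pq\delta}}\,\big(1+O(\delta)\big).
\label{L}
\end{equation}

\paragraph{Local form of the flow.}
We regard $\tau$ and $\delta$ as additional couplings, extend $F$ smoothly to $\tau<0$, and use the center manifold theorem in the following form \cite{center}. For every finite $m$, a small neighborhood of a fixed point contains $C^m$ center-stable and center-unstable manifolds. They intersect in a center manifold, and each has a $C^m$ projection onto it that commutes with the flow.

Here the center-stable manifold is $\tau=0$. Choose coordinates $(\bar y,\eta,\tau,\delta)$, with $\bar y$ along $v$, in which the center-unstable manifold is $\eta=0$. Let $y^s(\bar y,\eta,\delta)$ and $y^u(\bar y,\tau,\delta)$ be the two projections, and from now on set $y=y^s+y^u-\bar y$. On both manifolds, $y$ obeys the same closed equation $y'=f(y,\delta)$. Hence
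\begin{equation}
y'=f(y,\delta)+O(|\eta|\tau),\qquad |\eta|'\le-\gamma|\eta|,
\label{normal}
\end{equation}
in a suitable norm, with $0<\gamma\le1$ and $f=p\delta+qy^2+O(\delta^2,\delta y,y^3)$. We fix $y_2>0$ so small that this holds for $|y|,|\eta|,\tau\le2y_2$, and that $f\ge\text{const}\,(\delta+y^2)$ there for small $\delta\ge0$.

By (H2), the flow with $\delta=T=0$ stays well inside this neighborhood after some time $s_1$. It has $y(s_1)<0$, since a positive $y$ would grow and $y=0$ would give exponential convergence. For small $\delta>0$ and $T=0$, the value $y_1(\delta)=y(s_1)$ is therefore negative and $C^m$ in $\delta$. The flow reaches $y=y_2$ at the time
\begin{equation}
S(\delta)=s_1+\int_{y_1(\delta)}^{y_2}\frac{dy}{f(y,\delta)} .
\label{S}
\end{equation}

\paragraph{Duration of the walking regime.}
Fix an order $M$, set $N=2M+5$, and take $m>N+2$. Let $f_N$ be the Taylor polynomial of $f$ of degree $N$ in $(y,\delta)$. We take $y_2$ so small that $f_N$ obeys the same lower bound as $f$, and that $y=0$ is the only complex zero of $f_N(y,0)$ in $|y|\le 2y_2$. We evaluate $S$ in three steps.

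First we replace $f$ by $f_N$. With $D=\delta+y^2$ we have $\partial_\delta^j(f-f_N)=O(D^{(N+1-j)/2})$, and thus
\[
\partial_\delta^j\big(1/f-1/f_N\big)=O\big(D^{(N-3)/2-j}\big).
\]
This is bounded for $j\le M+1$. The replacement therefore changes $S$ by a polynomial in $\delta$ plus $O(\delta^{M+1})$.

Second, $f_N$ has exactly two zeros in the disc, $y_\pm=\pm i\sqrt{p\delta/q}+O(\delta)$. We deform the path of integration into an arc in the upper half plane which stays away from the origin. The arc integral is analytic in $\delta$ and in $y_1$. The pole contributes $2\pi i/\vartheta_N$, where $\vartheta_N=\partial_yf_N(y_+,\delta)$. The total is real, and the real part of the pole term is $2\pi|\text{Im}\,\vartheta_N^{-1}|$.

Third, we identify $\vartheta_N$ with $\vartheta$. This needs an argument because the center manifold $X=H(y,\delta)$ need not be analytic. Its invariance means $F(H,0,\delta)=f\,\partial_yH$. The Taylor polynomial $H_N$ of $H$ therefore obeys
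\begin{equation}
F(H_N,0,\delta)-f_N\,\partial_yH_N=O\big((|y|+|\delta|)^{N+1}\big).
\label{inv}
\end{equation}
The left-hand side is analytic, so this also holds for complex $y$. Put $e=H_N(y_+,\delta)-X_+$. By Eq.~\eqref{complex}, $e=O(\delta)$, and the inverse of $\partial_XF$ at $X_+$ is $O(\delta^{-1/2})$. Expanding Eq.~\eqref{inv} about $X_+$ gives
\[
|e|\le\text{const}\;\delta^{-1/2}\big(\delta^{(N+1)/2}+|e|^2\big),
\]
so $e=O(\delta^{N/2})$. The $y$-derivative of Eq.~\eqref{inv} at $y_+$ now reads
\[
\big(\partial_XF(X_+,0,\delta)-\vartheta_N\big)\,\partial_yH_N=O(\delta^{N/2}).
\]
We contract with the left eigenvector belonging to $\vartheta$, whose product with $\partial_yH_N$ tends to one. This gives $\vartheta_N-\vartheta=O(\delta^{N/2})$, and hence $\vartheta_N^{-1}-\vartheta^{-1}=O(\delta^{N/2-1})$. Altogether,
\begin{equation}
S(\delta)=L(\delta)+\text{polynomial in }\delta+O(\delta^{M+1}).
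\label{passage}
\end{equation}

The two-dimensional Potts model with $Q=4\cosh^2\mu>4$ states provides an independent check. Its nearly marginal exponent is $\vartheta=4-16/g$ with $Q=2+2\cos(\pi g/2)$, that is $g=4+4i\mu/\pi$ \cite{Nienhuis,GRZ}. Thus $1/\vartheta=1/4-i\pi/(4\mu)$ and $L=\pi^2/(2\mu)$. The exact correlation length is $\frac18e^{\pi^2/(2\mu)}$ up to exponentially small relative corrections \cite{Potts}. This agrees with Eq.~\eqref{passage} at every order in $\sqrt{Q-4}$.

\section{Chiral Phase Boundary of Many-Flavor QCD}

A divergence of the four-fermion couplings signals the onset of chiral symmetry breaking \cite{Braun,BG}. We call a flow \emph{broken} if it diverges at some $k>0$, and \emph{symmetric} otherwise. We define $\Tc$ as the infimum of the temperatures with a symmetric flow, and $\kSB$ as the scale of divergence at $T=0$. A flow is \emph{robustly} symmetric if all flows with nearby $(X,\tau,\delta)$ are symmetric. It is robustly broken if they all diverge within a common finite RG time.

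Set $\delta=0$ for the moment and use $u=\ln\tau$ as RG time. Solutions that tend to $X_*$ towards the UV lie in $\eta=0$. At $T=0$, Eq.~\eqref{normal} gives one such nonconstant solution $Y$, unique up to a shift of time. We let it pass $y=y_2$ at time zero. At finite temperature it gives a family $Z_\xi$, characterized by
\begin{equation}
Z_\xi(u)=Y(u+\xi)+O(e^{u}),\qquad u\to-\infty .
\end{equation}
Large $\xi$ means low temperature. Our remaining two assumptions say that this family has a phase transition, and that the transition is generic.

\begin{itemize}
\item[(H3)] $Y$ is robustly broken, and some $Z_{\xi_0}$ is robustly symmetric.
\item[(H4)] There is a $\xi_c$ such that $Z_\xi$ is robustly broken for all $\xi>\xi_c$. At some fixed $u$, a smooth function $\Psi(X,\delta)$ vanishes at $(Z_{\xi_c}(u),0)$, with $\partial_\xi\Psi(Z_\xi(u),0)>0$ there. Nearby flows are broken for $\Psi>0$ and symmetric for $\Psi<0$.
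\end{itemize}

\paragraph{The scaling law.}
For $\delta>0$ we write $T=\Lambda e^{-S-\xi}$, so that $u=s-S-\xi$, and consider $\xi\ge\xi_0$. At $s=s_1$ the flow differs from the one at $T=0$ by $O(T/\Lambda)=O(\delta^\infty)$. As long as $s\le S$ and $\tau\le y_2$, we have $|\eta|=O(e^{-\gamma s})$ and $\tau=O(e^{s-S})$. Hence $|\eta|\tau=O(e^{-\gamma S})$. Since $f\ge\text{const}\;\delta$, Eq.~\eqref{normal} yields
\[
\int_{y_1}^{y(s)}\frac{dy}{f}=s-s_1+O\big(Se^{-\gamma S}/\delta\big).
\]
The error is $O(\delta^\infty)$ because $S$ grows like $\delta^{-1/2}$. Let $\hat y_\delta$ solve $y'=f(y,\delta)$ with $\hat y_\delta(0)=y_2$. Then, uniformly in $\xi\ge\xi_0$,
\begin{equation}
y=\hat y_\delta(u+\xi)+O(\delta^\infty).
\label{shadow}
\end{equation}
In particular the flow stays in the domain of Eq.~\eqref{normal}. Moreover $\eta=O(\delta^\infty)$ whenever $u+\xi=s-S$ is bounded.

Choose $\xi_1$ large. For $\xi\ge\xi_1$ and small $\delta$, the flow at $s=S$ is close to $Y(0)$ and has small $\tau=e^{-\xi}$. By (H3) it diverges within a bounded time. This includes $T=0$, so $\ln(\Lambda/\kSB)=S+O(1)$.

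For $\xi_0\le\xi\le\xi_1$ we look at the fixed time $u_0=-\xi_1$. By Eq.~\eqref{shadow},
\[
X=Z(\xi,\delta)+O(\delta^\infty),
\]
where $Z(\xi,\delta)$ is the point with $y=\hat y_\delta(u_0+\xi)$, $\eta=0$ and $\tau=e^{u_0}$. This function is $C^{M+1}$ up to $\delta=0$, and $Z(\xi,0)=Z_\xi(u_0)$. By (H3), the flow with $\xi=\xi_0$ is symmetric for small $\delta$. Thus $\ln(\Lambda/\Tc)-S$ lies between $\xi_0$ and $\xi_1$.

Now assume (H4) as well, and transport $\Psi$ to the time $u_0$ along the flow. By the implicit function theorem, $\Psi(Z(\xi,\delta),\delta)=0$ has a $C^{M+1}$ solution $\xi_c(\delta)$. In a fixed small interval around $\xi_c$, the flow is symmetric below $\xi_c(\delta)-O(\delta^\infty)$ and broken above $\xi_c(\delta)+O(\delta^\infty)$. Between this interval and $\xi_1$ it is broken for small $\delta$, by robustness and compactness. Therefore
\[
\ln(\Lambda/\Tc)=S(\delta)+\xi_c(\delta)+O(\delta^\infty).
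\]
We insert Eq.~\eqref{passage}. Since $M$ is arbitrary and $\Tc$ does not depend on our coordinates, we obtain the main result.

\medskip
\noindent\emph{Under} (H1)--(H3)\emph{, as $\delta\to0^+$,}
\begin{equation}
\ln\frac{\Lambda}{\Tc}=L(\delta)+O(1),\qquad
\ln\frac{\Lambda}{\kSB}=L(\delta)+O(1).
\label{bounded}
\end{equation}
\emph{If} (H4) \emph{also holds, there are constants $d_j$ such that, for every $M$,}
\begin{equation}
\ln\frac{\Lambda}{\Tc}=L(\delta)+\sum_{j=0}^{M}d_j\delta^j+O(\delta^{M+1}).
\label{allorders}
\end{equation}

The initial condition and the thermal threshold functions enter only the $d_j$. The function $L$ can be obtained from real data inside the conformal window. There, the least irrelevant singlet operator at the IR fixed point has dimension $\Delta=4-\vartheta$, and continuation in $\sqrt{-\delta}$ gives
\begin{equation}
\frac{1}{\Delta-4}=\sum_{j\ge-1}e_j\,(\Nf-\Ncr)^{j/2}
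\quad\Longrightarrow\quad
L=2\pi\sum_{j\ge0}(-1)^j\,e_{2j-1}\,\delta^{\,j-1/2}.
\label{window}
\end{equation}
All half-integer powers in $\ln\Tc$ are thus universal, and there are no logarithms.

\paragraph{The quark flow in the Veneziano limit.}
We now prove (H1)--(H4) for a concrete flow. We start from the Fierz-complete equations for $\lambda_\pm$, $\lambda_\sigma$ and $\lambda_{\text{VA}}$, Eqs.~(8)--(11) of \cite{GJ}, with $\tau$-dependent threshold functions as in \cite{BG}. Anomalous-dimension terms in these functions are dropped. Let $\Nc\to\infty$ at fixed $r=\Nf/\Nc$ and fixed
\[
a=2v_4\Nc g^2,\qquad
(x,w)=8v_4\,l_1^{(\text F)}(0)\,\Nc\,(\lambda_\sigma,-\lambda_{\text{VA}}),\qquad
v_4=\frac{1}{32\pi^2}.
\]
The couplings $\lambda_\pm$ scale as $1/\Nc^2$ and drop out. What remains is the closed system
\begin{equation}
\begin{aligned}
x'&=-2x+Bx+C+\ell\,\big(2x^2+2rxw\big),\\
w'&=-2w-\tfrac16C+\ell\,\big((1+r)w^2+\tfrac14rx^2\big),
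\end{aligned}
\label{xw}
\end{equation}
with
\[
B=6\,l_{1,1}^{(\text{FB})}(\tau)\,a,\qquad
C=\tfrac92\,l_1^{(\text F)}(0)\,l_{1,2}^{(\text{FB})}(\tau)\,a^2,\qquad
\ell=l_1^{(\text F)}(\tau)/l_1^{(\text F)}(0).
\]
Two-channel flows of this type were studied numerically at $T=0$ in \cite{Terao}.

We start from $x=w=0$, set $\delta=r_{\text{cr}}-r$, and make three assumptions. They formalize the qualitative behavior described in \cite{Braun,BG}.
\begin{itemize}
\item[(i)] The gauge coupling has its own flow $a'=\beta(a,\tau,\delta)$ and stays positive. At $T=0$ it rises to a zero $a_*(r)$ of $\beta$ with slope $\Theta<0$.
\item[(ii)] At some $r_{\text{cr}}\in(1,\frac{11}2)$, $a_*$ crosses the critical coupling $\acr$ constructed below, with $\partial_\delta(a_*-\acr)>0$.
\item[(iii)] Temperature weakens the interactions. That is, $\beta(a_*,\tau,\delta)\le0$, and the threshold functions are positive, bounded by their values at $\tau=0$, and vanish for $\tau\to\infty$, with $\ell$ eventually decreasing. Each derivative of $a$ with respect to $\delta$ and to its initial value stays bounded for $\tau\to\infty$.
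\end{itemize}

The key step is to use $z=w+x/6$, which removes the negative source term:
\begin{equation}
\begin{aligned}
x'&=-2x+Bx+C+\ell\,Q_1, & Q_1&=(2-\tfrac r3)x^2+2rxz,\\
z'&=-2z+\tfrac16Bx+\ell\,Q_2,\quad & Q_2&=(1+r)z^2-\tfrac13xz+\tfrac{13+8r}{36}x^2 .
\end{aligned}
\label{xz}
\end{equation}
The form $Q_2$ is positive definite, and $Q_1\ge x^2/6$ for $x,z\ge0$. The wedge $\mathcal W=\{0\le z\le x\}$ is invariant. Indeed, $z'>0$ at $z=0<x$, and at $z=x$
\[
(x-z)'=\tfrac56Bx+C+\tfrac{35+16r}{36}\,\ell x^2>0 .
\]
For $x>0$ in $\mathcal W$, both off-diagonal entries of the Jacobian $J$ of Eq.~\eqref{xz} are positive. The flow therefore preserves the componentwise order, and the larger eigenvalue $\mu$ of $J$ is real and simple with positive left and right eigenvectors \cite{Smith}. The right-hand side increases with $a$ and with each threshold function. In the following, $X=(x,z)$, $Q=(Q_1,Q_2)$, and $G_a$ is the right-hand side at $\tau=0$.

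\paragraph{Proof of (H1).}
Freeze $a>0$. Zeros of $G_a$ in $\mathcal W$ are interior points and obey $x\le12$ and $B\le2$. They exist for small $a$. Hence there is a largest coupling $\acr$ at which one exists.

For $a<\acr$ the flow from the origin increases and is bounded by any zero of $G_a$ or of $G_{\acr}$. It converges to the smallest zero $X_a$, which increases with $a$. The limit $X_*$ for $a\to\acr$ is the smallest zero of $G_{\acr}$. Since $G_a$ is quadratic,
\begin{equation}
G_a(\hat X)=J(X)(\hat X-X)+Q(\hat X-X)\qquad\text{if }G_a(X)=0.
\label{taylor}
\end{equation}
Take $X=X_a$ and $\hat X=X_*$, for which the left-hand side is negative. Contracting with the positive left eigenvector gives $\mu(X_a)<0$, so $\mu(X_*)\le0$. Also $\det J(X_*)=0$, since otherwise the zero could be continued beyond $\acr$. Thus $\mu(X_*)=0$, the other eigenvalue is negative, and $q=\tilde v\cdot Q(v)>0$.

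Taking for $\hat X$ the smallest zero in Eq.~\eqref{taylor} shows that all other zeros have $\mu>0$. So $\mu=0$ characterizes $\acr$. As $q>0$ and $\tilde v\cdot\partial_aG_a>0$, the function $\acr(r)$ is smooth. Including the running of $a$ adds the eigenvalue $\Theta<0$ and gives
\[
p=(\tilde v\cdot\partial_aG_a)\;\partial_\delta(a_*-\acr)>0 .
\]

\paragraph{Proof of (H2).}
For $\delta=T=0$, $a$ increases to $\acr$. So $X$ increases and stays below $X_*$, and by minimality it converges to $X_*$. Let $E=\tilde v\cdot(X_*-X)$. Since $\tilde v$ is positive, $E$ is comparable to $|X_*-X|$. Equation~\eqref{taylor} gives
\[
E'\ge-\tilde v\cdot G_{\acr}(X)=-\tilde v\cdot Q(X_*-X)\ge-\text{const}\;E^2 .
\]
Hence $E$ decays no faster than $1/s$.

\paragraph{Proof of (H3).}
Along $Y$ we have $a=a_*$ and $Y\ge X_*$. Now $E=\tilde v\cdot(Y-X_*)$ obeys $E'=\tilde v\cdot Q(Y-X_*)\ge\text{const}\;E^2$ with a positive constant, so $Y$ diverges. Every broken flow is robustly broken, because $x'\ge\ell x^2/6-2x$ and $\ell>0$ at finite $\tau$.

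By (iii), a thermal flow started at $(a_*,X_*)$ never exceeds this point. When the starting time tends to $-\infty$, Eq.~\eqref{normal} shows that these flows converge to the solution with $y=\eta=0$. This solution is $Z_{-\infty}=\lim_{\xi\to-\infty}Z_\xi$, so $Z_{-\infty}\le X_*$.

To control the deep IR we introduce
\[
\Phi(u)=\int_u^\infty\ell\,e^{-2u'}du',\qquad
h=\frac{\ell e^{-2u}}{\Phi},\qquad
\rho=\frac{h}{\ell x},\qquad \zeta=\frac zx\in[0,1].
\]
For large $u$ we have $h\ge2$, since $\ell$ decreases. In the time $\hat u=-\ln\Phi$, Eq.~\eqref{xz} becomes
\begin{equation}
\begin{aligned}
\frac{d\rho}{d\hat u}&=\rho-R(\zeta)-\frac{B\rho}{h}-\frac{C\ell\rho^2}{h^2},\\
\frac{d\zeta}{d\hat u}&=\frac{P(\zeta)}{\rho}+\frac{B(1-6\zeta)}{6h}-\frac{C\ell\rho\zeta}{h^2},
\end{aligned}
\label{IR}
\end{equation}
where
\[
R=2-\tfrac r3+2r\zeta\in(\tfrac16,12),\qquad
P=\tfrac{13+8r}{36}-\tfrac{7-r}{3}\zeta-(r-1)\zeta^2 .
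\]
The terms with $B$ and $C$ vanish for $u\to\infty$. At large $u$, a flow with $\rho<1/12$ therefore reaches $\rho=0$ in finite time and is broken. A flow with $\rho>13$ stays in that region and is robustly symmetric. Along $Z_{-\infty}$ we have $\rho\ge2/(\ell x_*)\to\infty$. Hence $Z_\xi$ is robustly symmetric for sufficiently negative $\xi$.

\paragraph{Proof of (H4).}
All $Z_\xi$ share the same $a(u)$, because $\Theta<0$ allows only one solution that tends to $a_*$ in the UV. The vector $\partial_\xi Z_\xi$ becomes parallel to $v$ for $u\to-\infty$, so it is positive for all $u$. The broken flows thus form an open half-line $\xi>\xi_c$.

At large $u$, the flow $Z_{\xi_c}$ can enter neither $\rho<1/12$ nor $\rho>13$. On $[0,1]$ we have $dP/d\zeta<0$ and $P(0)>0>P(1)$. Equation~\eqref{IR} then forces $\zeta$ to converge to the zero $\zeta_\infty$ of $P$. Being bounded, $\rho$ must converge to $R(\zeta_\infty)$. This limit is a hyperbolic saddle of the limiting system, with eigenvalues $1$ and $(dP/d\zeta)/R<0$. Its unstable direction is the $\rho$ axis.

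By (iii), the remaining terms of Eq.~\eqref{IR} tend to zero together with their derivatives, also with respect to $\delta$ and the initial value of $a$. The stable manifold theorem for time-dependent perturbations of a saddle \cite{CL} therefore applies. At a fixed late time, the flows that stay near the saddle form a smooth surface $\rho=\rho_c(\zeta,a,\delta)$. Variations tangent to it at fixed $a$ and $\delta$ decay. Flows on its two sides leave along the $\rho$ axis, to $\rho<1/12$ or to $\rho>13$. We take $\Psi=\rho_c-\rho$.

It remains to show that $\partial_\xi Z$ is not tangent to this surface at $\xi_c$. For a constant $c_0>0$, the vector $V=\partial_\xi Z-c_0Z$ obeys
\[
V'=JV+c_0\big[\ell\,Q(Z)-(C,0)\big].
\]
The bracket is positive at late times, since $\ell Q_1\ge h^2/(6\ell\rho^2)\ge2/507$ while $C\to0$. We choose $c_0$ such that $V\ge0$ at one such time. Then $V\ge0$ afterwards, so $|\partial_\xi\rho|/\rho=\partial_\xi x/x\ge c_0$. This variation does not decay, and hence $\partial_\xi\Psi\ne0$. Its sign is positive because the flows with $\xi>\xi_c$ are broken.

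\medskip
We have shown that \emph{Eqs.~\eqref{bounded} and \eqref{allorders} hold for the flow \eqref{xw} with any gauge $\beta$ function and any threshold functions obeying} (i)--(iii).

As an illustration of $L$, take the two-loop fixed point $a_*=(11-2r)/(13r-34)$ and the zero-temperature values $B=6a$, $C=27a^2/8$ of the optimized regulator \cite{GJ}. The three algebraic equations $x'=w'=\det J=0$ are solved by $r_{\text{cr}}\approx3.98$, $x\approx0.171$, $w\approx0.0063$. In these coordinates $v\approx(1,0.175)$ and $\tilde v\approx(0.890,0.625)$. This gives $p\approx0.428$, $q\approx3.74$, and $L\approx2.48/\sqrt{r_{\text{cr}}-r}$ at leading order.

\paragraph{Comparison with the earlier laws.}
Equation~\eqref{bfg} was obtained from the one-channel flow
\begin{equation}
\lambda'=-2\lambda+A\lambda^2+b\,g^2\lambda+c\,g^4,\qquad A,b,c>0,
\label{one}
\end{equation}
with $\epsilon^2=2\sqrt{Ac}$. The proof just given covers this flow if $z$ and $\zeta$ are omitted, with $x=A|_{\tau=0}\,\lambda$, $Q_1=x^2$ and $R=1$. Here
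\[
L=\frac{2\pi}{\sqrt{4Ac\,g_*^4-(2-bg_*^2)^2}}
=\frac{\pi}{\epsilon\sqrt{g_*^2-g_{\text{cr}}^2}}+O(\sqrt\delta).
\]
By Eq.~\eqref{bounded}, Eq.~\eqref{bfg} is thus not the asymptotic behavior of this flow. Its derivation lets $\lambda$ start at $k_{\text{cr}}$ from the vertex of the parabola, that is from $y=0$. However, $k_{\text{cr}}$ is reached after a time $s_{\text{cr}}\simeq|\Theta|^{-1}\ln(1/\delta)$, when $y\simeq-1/(qs_{\text{cr}})$. The whole bottleneck $|y|\lesssim\sqrt\delta$ then still lies ahead, which doubles the exponent. The remaining time is $S-s_{\text{cr}}$, which cancels the power law.

This can be checked in closed form for the ladder case $b^2=4Ac$ at $T=0$. Take the linearized running $bg^2=1+\kappa^2-(k/k_0)^{\theta}$, with $\theta=-\Theta<2$ and $\kappa^2=g_*^2/g_{\text{cr}}^2-1$, which is of order $\delta$. The substitution $A\lambda+bg^2/2-1=-\varphi'/\varphi$ turns Eq.~\eqref{one} into
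\[
\varphi''+\big[\kappa^2-(1-\theta/2)(k/k_0)^\theta\big]\varphi=0 .
\]
We choose the solution $\varphi=K_{i\nu}(\chi)$, with $\nu=2\kappa/\theta$ and $\theta^2\chi^2=(4-2\theta)(k/k_0)^\theta$. Its initial value is analytic in $\kappa^2$. The coupling diverges at the largest zero $\chi_\nu$ of this Bessel function. For small $\nu$ one has $\nu\ln(\chi_\nu/2)=-\pi+\arg\Gamma(1+i\nu)$ up to exponentially small terms \cite{Dunster}. Hence
\begin{equation}
\ln\frac{k_0}{\kSB}=\frac\pi\kappa+\frac1\theta\ln\frac{2-\theta}{2\theta^2}
-\frac{\arg\Gamma(1+2i\kappa/\theta)}{\kappa}+O(\delta^\infty).
\end{equation}
The first term is $L$, and $\Theta$ enters only a power series in $\kappa^2$. For large $\nu$, on the other hand, $\chi_\nu/\nu\to1$ \cite{Dunster}, so that $\ln(k_0/\kSB)\simeq\theta^{-1}\ln\kappa^{-2}$. In this example the power law \eqref{power} describes the intermediate range $\Theta^2\ll\kappa^2\ll1$, to logarithmic accuracy.

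\section{Summary and Outlook}

We have derived the shape of the chiral phase boundary near the conformal window to all orders in $\Ncr-\Nf$, for any finite truncation obeying (H1)--(H4). The singular part of $\ln(\Lambda/\Tc)$ equals $2\pi|\text{Im}\,\vartheta^{-1}|$. This replaces the upper bound \eqref{power} by an asymptotic equality and corrects both the prefactor and the exponent of Eq.~\eqref{bfg}. Through Eq.~\eqref{window}, it ties the thermal transition below $\Ncr$ to one operator dimension above $\Ncr$.

The hypotheses have been proved, under (i)--(iii), for the one-channel flow and for the Veneziano limit \eqref{xw} of the Fierz-complete flow. We have not proved them for the four-channel flow at $\Nc=3$, where they remain assumptions. Nor have we shown that QCD itself loses conformality by a merger of fixed points. Recent functional studies discuss other possibilities \cite{other}, to which our law need not apply. The expansion is asymptotic, so its accuracy at integer $\Nf$ is a separate question. Finally, our $\Tc$ marks the onset of condensation, and Goldstone fluctuations can lower the true transition temperature. The derivation uses the criterion for a broken flow only through (H3) and (H4). If these can be established with mesonic couplings included, such fluctuations near $k\sim T$ will change only the coefficients $d_j$.

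\end{document}
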